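\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PV}{\mathcal{P}}
\newcommand{\GS}{\Gamma^\star}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\IH}{I\!H}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cot@}{}
\newcommand{\cten}{\mathbin{\square}}
\newcommand{\grten}{\mathbin{\widehat{\otimes}}}
\newcommand{\bla}[1]{$(${\it #1\/}$)$}
\begin{document}
\title[Universal Characteristic Classes]{Universal Characteristic Classes\\
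Of Quantum Principal Bundles\\ And Braided Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra of universal characteristic classes of quantum principal bundles is identified, for every bicovariant calculus on the structure group, with the cohomology of an explicit cobar complex. It is a polynomial algebra whenever the de Rham cohomology of the group is connected and finite-dimensional. For the braided exterior calculus a degeneration theorem is proved, under a complete reducibility assumption which holds for all finite groups and for the standard calculi on $q$-deformed groups. It implies that every invariant polynomial gives a characteristic class of every bundle, whether or not regular connections exist. Examples show that the assumption cannot be dropped, that this extension cannot always be made multiplicative, and that odd-dimensional classes occur.
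\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a compact Lie group, universal characteristic classes can be described as invariant polynomials, as the basic cohomology of the Weil algebra, or as the cohomology of the classifying space. Quantum versions of the first two descriptions were introduced by \DJ ur\dj evi\'c \cite{D1,D2}, and they need not agree. If a quantum principal bundle over $M$ has a regular and multiplicative connection, its curvature defines a homomorphism $W_{\reg}\colon I(\Sigma)\to H(M)$ on the algebra of invariant braided polynomials. For an arbitrary bundle there is a Weil homomorphism
$$W\colon H(\daleth)\to H(M),$$
where $\daleth$ is the basic part of a free differential algebra. The two levels are linked by a map $\varrho\colon H(\daleth)\to I(\Sigma)$.

In \cite{D2} the algebra $H(\daleth)$ is examined in low degrees, and computed for one-dimensional calculi over $U(1)$. Bijectivity of $\varrho$ is shown there to be equivalent to the acyclicity of certain auxiliary complexes, and under this hypothesis the quantum Chern classes extend to all bundles. Our purpose is to determine $H(\daleth)$, and to decide whether regular classes extend to all bundles without that hypothesis.

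The paper is arranged as follows. In Section~2 we supply the third description. For every higher-order calculus on the structure group $G$, the algebra $H(\daleth)$ is the cohomology of a cobar complex built from the algebra $\Lambda$ of left-invariant forms (Theorem~\ref{thm:cobar}). If the de Rham cohomology of $G$ is connected and finite-dimensional, then $H(\daleth)$ is a polynomial algebra on even generators (Theorem~\ref{thm:borel}).

Section~3 contains the main result, Theorem~\ref{thm:main}. Suppose that the higher-order calculus is the braided exterior algebra, and that certain braid group representations attached to it are completely reducible. Then
$$H^m(\daleth)\cong\bigoplus_{p+n=m}\mathrm{Cotor}^{p,n}_\Lambda(\C,\C)^G .$$
The summands with $p=n$ make up $I(\Sigma)$, and $\varrho$ is surjective. Thus all regular classes extend to arbitrary bundles, and the remaining summands count the classes which regular connections do not see.

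It is natural to hope for more: that $\varrho$ is surjective for every braided exterior calculus, and that $W_{\reg}$ extends to all bundles as an algebra homomorphism. In Section~4 we disprove both statements. The first fails for a $10$-dimensional calculus on $SU(2)$. The second fails for the symmetric group $S_3$. We also find odd-dimensional classes for braided exterior calculi; the odd classes of \cite{D2} were obtained with a different higher-order calculus.

The complex of Section~2 is modelled on that of Bott, Shulman and Stasheff \cite{Bt,BSS}, and Theorem~\ref{thm:borel} on Borel's theorem \cite{Bo}. For an ordinary Lie algebra acting on a noncommutative differential algebra, the Weil homomorphism was constructed by Alekseev and Meinrenken \cite{AM}, and there it is multiplicative. Other Weil algebras of Hopf algebras appear in \cite{Cr,DL}. The dictionary between cobar complexes and configuration spaces used in Section~3 is due to Ellenberg, Tran and Westerland \cite{ETW} and to Kapranov and Schechtman \cite{KS}; see also \cite{Ch}. What we add to it is an interpretation of the de Rham differential, as the escape of a point to infinity. The decomposition and hard Lefschetz theorems, which we quote, then yield the main result.

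We close the introduction by fixing the notation, which follows \cite{D2,W2}. Let $G$ be a compact matrix quantum group \cite{W1}, with Hopf *-algebra $\A$, counit $\epsilon$ and antipode $\kappa$. All $\A$-comodules are completely reducible, so the functor $U\mapsto U^G$ of invariants is exact. Right coactions are written $u\mapsto u^{(0)}\otimes u^{(1)}$.

Let $\Gamma$ be a bicovariant first-order *-calculus, determined by a right ideal $\mathcal R\subseteq\ker(\epsilon)$. Its left-invariant part $V=\ker(\epsilon)/\mathcal R$ is assumed finite-dimensional. It carries the adjoint coaction, the right action $\vartheta\circ a=\kappa(a^{(1)})\vartheta a^{(2)}$, and the braid operator
\begin{equation}\label{sigma}
\sigma(\eta\otimes\vartheta)=\vartheta^{(0)}\otimes(\eta\circ\vartheta^{(1)}).
\end{equation}
The algebra $\Sigma$ is the quotient of the tensor algebra of $V$ by the ideal generated by $\mathrm{im}(1-\sigma)$, and $I(\Sigma)=\Sigma^G$.

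The braid group $\Br_n$ acts on $V^{\otimes n}$ through generators $\sigma_1,\dots,\sigma_{n-1}$. The antisymmetrizer $A_n$ is the signed sum of all positive permutation braids. We have
\begin{equation}\label{Akl}
A_{k+l}=(A_k\otimes A_l)A_{kl},
\end{equation}
where $A_{kl}$ is the signed sum, over all choices of $k$ factors, of the positive permutation braids which bring the chosen factors to the front and preserve the order within both groups.

A higher-order calculus is a graded-differential Hopf algebra $\GS$, with coproduct $\widehat\phi$, which is generated by $\A$ and has components $\A$ and $\Gamma$ in degrees $0$ and $1$. We put $H(G)=H(\GS,d)$. The left-invariant subalgebra $\Lambda$ is generated by $V$, and $\GS=\A\otimes\Lambda$. The largest choice is the universal envelope $\Gamma^\wedge$. The smallest is the braided exterior algebra $\Gamma^\vee$, for which $\Lambda^n=V^{\otimes n}/\ker(A_n)$.

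Finally, define $\Pi\colon\GS\to\Lambda$ by $\Pi(a\xi)=\epsilon(a)\xi$. The map $(\id\otimes\Pi)\widehat\phi$ makes $\Lambda$ a connected graded coalgebra in the category of $\A$-comodules, and $\Pi$ is a coalgebra map. The component $\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ of this coproduct is induced by $A_{kl}$.

\section{The Classifying Complex}

In this section the higher-order calculus $\GS$ is arbitrary.

\subsection{The Domain of the Weil Homomorphism}

By an {\it operation} we mean a non-negatively graded differential algebra $E$, with a coaction $\widehat F\colon E\to E\grten\GS$ which is a homomorphism of graded-differential algebras. Its basic subalgebra $E_M$ consists of the elements with $\widehat F(w)=w\otimes1$. A {\it connection} is a linear map $\omega\colon V\to E^1$ such that
$$\widehat F\omega(\vartheta)=\omega(\vartheta^{(0)})\otimes\vartheta^{(1)}+1\otimes\vartheta .$$
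The calculus $\Omega(P)$ on a quantum principal bundle is an operation which admits connections, and its basic subalgebra is $\Omega(M)$ \cite{D1,D2}.

Let $\Omega$ be the free differential algebra generated by $V$ in degree $1$, so that $H(\Omega)=\C$. It has a unique structure of an operation for which the inclusion of $V$ is a connection. By definition $\daleth=\Omega_M$. A connection in $E$ extends to a morphism of operations $\widehat\omega\colon\Omega\to E$, and this induces the Weil homomorphism $W\colon H(\daleth)\to H(E_M)$.

For any operation $E$, the spaces $B^p(E)=E\grten(\GS)^{\grten p}$ form a cosimplicial differential algebra. The cofaces apply $\widehat F$ to the first factor, apply $\widehat\phi$ to one of the others, or append $1$. Let $b$ be their alternating sum. The total complex $B(E)$, with the differential
$$D=b+(-1)^pd$$
and the Alexander--Whitney product, is a graded-differential algebra.

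There is a much smaller model. Let $\cten$ denote the cotensor product over $\A$, and let $\Gamma^+$ and $\Lambda^+$ be the parts of $\GS$ and $\Lambda$ of positive degree. The spaces $(E\cten\GS\cten\cdots\cten\GS)^G$ form a cosimplicial differential subalgebra. Its normalized part
$$C^p(E)=(E\cten\Gamma^+\cten\cdots\cten\Gamma^+)^G$$
defines a differential subalgebra $C(E)\subseteq B(E)$. For every right $\A$-comodule $U$, the map $\id\otimes\Pi$ is a comodule isomorphism
\begin{equation}\label{untwist}
U\cten\GS\to U\otimes\Lambda,\qquad\text{with inverse}\quad u\otimes\xi\mapsto u^{(0)}\otimes u^{(1)}\xi .
\end{equation}
By iteration we identify
\begin{equation}\label{small}
C^p(E)=\bigl(E\otimes(\Lambda^+)^{\otimes p}\bigr)^G .
\end{equation}
Since $\Pi$ is a coalgebra map, $b$ becomes the cobar differential of the $\Lambda$-comodule $E$, with the coaction $F_\Lambda=(\id\otimes\Pi)\widehat F$.

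\begin{lem}\label{lem:res}
\bla{i} If $E$ has a connection, the $b$-cohomology of $C(E)$ is $E_M$, placed at $p=0$.

\bla{ii} For every operation $E$, the inclusion $C(E)\subseteq B(E)$ is an isomorphism on $b$-cohomology.
\end{lem}
\begin{proof}
Let $\mathfrak h$ be the space of elements with $F_\Lambda(\varphi)=\varphi\otimes1$. Since $\widehat F$ takes values in $E\cten\GS$, it follows from \eqref{untwist} that $\widehat F(\mathfrak h)\subseteq E\otimes\A$. Hence $\mathfrak h^G=E_M$, and $F_\Lambda(\varphi w)=\varphi F_\Lambda(w)$ for $\varphi\in\mathfrak h$.

Choose a grade-preserving projection $r\colon E\to\mathfrak h$, and consider the $\Lambda$-colinear map $f=(r\otimes\id)F_\Lambda\colon E\to\mathfrak h\otimes\Lambda$. Its kernel is a graded subcomodule. An element of lowest degree in the kernel would lie in $\mathfrak h$, where $f$ is injective. So the kernel is zero. Moreover
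$$f\bigl(\varphi\,\omega(\vartheta_1)\cdots\omega(\vartheta_n)\bigr)\equiv\varphi\otimes\vartheta_1\cdots\vartheta_n \pmod{\mathfrak h\otimes\Lambda^{<n}},$$
and $f$ is surjective by induction on $n$. Thus $E$ is a cofree $\Lambda$-comodule, and its cobar complex has cohomology $\mathfrak h$, placed at $p=0$. Taking invariants gives \bla{i}.

The algebra $\GS$ is itself an operation with a connection. By \bla{i}, the complex $(C(\GS),b)$ is a resolution of $\C$ by graded left $\GS$-comodules, as is the standard complex $(B(\GS),b)$. The terms of both have the form $\GS\cten U$, with $U$ a left $\A$-comodule. They are injective, because $U$ is a summand of a cofree $\A$-comodule. The inclusion of the first resolution in the second is therefore a homotopy equivalence. Taking the cotensor product with $E$ over $\GS$ we obtain \bla{ii}.
\end{proof}

All our double complexes lie in the first quadrant, so the inclusions in the lemma are also isomorphisms on $D$-cohomology. We write $B=B(\C)$ and $C=C(\C)$ for the trivial operation.

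\begin{thm}\label{thm:cobar}
\bla{i} There are canonical algebra isomorphisms
$$H(\daleth)\cong H(B)\cong H(C).$$

\bla{ii} If $E$ is an operation with a connection and $H(E)=\C$, then $W$ is bijective.

\bla{iii} For every operation with a connection, the image of $W$ lies in the graded centre of $H(E_M)$. In particular, $H(\daleth)$ is graded-commutative.
\end{thm}
\begin{proof}
Consider the commutative diagram of differential algebras
$$\begin{CD}
\daleth @>>> B(\Omega) @<<< B\\
@V{\widehat\omega}VV @V{\widehat\omega}VV @|\\
E_M @>>> B(E) @<<< B.
\end{CD}$$
The left horizontal arrows are quasi-isomorphisms, by Lemma~\ref{lem:res}. If $H(E)=\C$, then $B\to B(E)$ is an isomorphism on $d$-cohomology for each $p$, by the K\"unneth formula, and hence a quasi-isomorphism. This applies to $E=\Omega$, and \bla{i} and \bla{ii} follow.

Let $x\in E_M$ be closed, of degree $k$. Let $h\colon\Omega\to E$ be the derivation of degree $k-1$ along $\widehat\omega$ given by
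$$h(\vartheta)=0,\qquad h(d\vartheta)=[x,\omega(\vartheta)],$$
where the bracket is the graded commutator. Then
$$hd+(-1)^kdh=[x,\widehat\omega(\,\cdot\,)],\qquad \widehat Fh=(h\otimes\id)\widehat F .$$
Indeed, in each equality both sides are derivations, and they agree on the generators $\vartheta$ and $d\vartheta$. For the second one, we use that $x\otimes1$ graded-commutes with $1\otimes\vartheta$. So $h(\daleth)\subseteq E_M$, and $[x,\widehat\omega(y)]$ is exact in $E_M$ for every closed $y\in\daleth$.
\end{proof}

Part \bla{ii} applies to every bundle $P$ for which $\Omega(P)$ is the universal differential envelope of its algebra of functions. Every non-zero universal class is therefore non-zero on an actual bundle. For his quantum classifying bundles, this bijectivity was announced by \DJ ur\dj evi\'c in \cite{D3}.

\subsection{Comparison With Regular Classes}

Let $C^{p,n}$ be the part of $C^p=((\Lambda^+)^{\otimes p})^G$ in which the degrees of the factors add up to $n$. We call $n$ the {\it weight}. The total degree is $p+n$. The map $b$ preserves the weight, and $d$ raises it by one. The filtration by the subcomplexes $C_{\geq n}$ of weight at least $n$ gives a multiplicative spectral sequence converging to $H(\daleth)$, with the first term
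\begin{equation}\label{T}
\T^{p,n}=H^p(C^{*,n},b)=\mathrm{Cotor}^{p,n}_\Lambda(\C,\C)^G .
\end{equation}
Equivalently, $\T$ is the invariant part of the Ext-algebra of the graded dual of $\Lambda$. Clearly $\T^{p,n}=0$ for $p>n$. Since $A_{11}=1-\sigma$, we have $\T^{n,n}=I(\Sigma)^n$.

Let $\chi\colon\Omega\to\Sigma$ be the algebra homomorphism with $\chi(\vartheta)=0$ and $\chi(d\vartheta)=\vartheta$. If $\omega$ is a regular and multiplicative connection, then its horizontal projection $h_\omega$ is multiplicative, and its curvature $R_\omega=h_\omega d\omega$ extends to a homomorphism on $\Sigma$ \cite{D1,D2}. Hence $h_\omega\widehat\omega=R_\omega\chi$, and $\widehat\omega=R_\omega\chi$ on $\daleth$. The comparison map $\varrho\colon H(\daleth)\to I(\Sigma)$ is the homomorphism induced by $\chi$, so that
\begin{equation}\label{Wreg}
W=W_{\reg}\,\varrho
\end{equation}
whenever such a connection exists.

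\begin{pro}\label{pro:edge}
The map $\varrho$ is well defined, and vanishes in odd degrees. If $z\in C$ is a cocycle of degree $2n$, then $\varrho[z]$ is $(-1)^{n(n+1)/2}$ times the class of its component $z^{n,n}$ in $I(\Sigma)^n$.
\end{pro}
\begin{proof}
For $w\in\Omega$, let $\sum w'\otimes w''$ be the component of $F_\Lambda(w)$ in $\Omega\otimes V$. We claim that
\begin{equation}\label{chid}
\chi(dw)=\sum\chi(w')w''.
\end{equation}
Let $w$ be a monomial in elements of $V$ and $dV$. Both sides vanish unless exactly one factor lies in $V$. For $w=d\alpha_1\cdots d\alpha_k\,\vartheta\,d\beta_1\cdots d\beta_l$, put $\alpha=\alpha_1\cdots\alpha_k$ and $\beta=\beta_1\cdots\beta_l$. The two sides are $\alpha\vartheta\beta$ and $\alpha\beta^{(0)}(\vartheta\circ\beta^{(1)})$, which are equal in $\Sigma$.

Using \eqref{small}, define $\widetilde\chi\colon C(\Omega)\to I(\Sigma)$ by
$$\widetilde\chi(w\otimes\xi_1\otimes\dots\otimes\xi_p)=(-1)^{p(p+1)/2}\chi(w)\,\xi_1\cdots\xi_p$$
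if all $\xi_i$ have degree one, and by zero on the other homogeneous components. Then $\widetilde\chi D=0$. Indeed, $d$ applied to a factor $\Gamma^+$ produces a factor of degree at least two. The reduced coproduct contributes only through $\mathrm{im}(1-\sigma)$, which vanishes in $\Sigma$. The two remaining terms, coming from $dw$ and $F_\Lambda(w)$, cancel by \eqref{chid}. It remains to restrict $\widetilde\chi$ along the quasi-isomorphisms $\daleth\to C(\Omega)\leftarrow C$.
\end{proof}

\begin{cor}\label{cor:koszul}
If $\T^{p,n}=0$ for all $p<n$, then $\varrho$ is bijective. This is so whenever the graded dual of the coalgebra $\Lambda$ is a Koszul algebra. \qed
\end{cor}

\subsection{Polynomial Algebras of Classes}

We call the calculus {\it connected} if $H^0(G)=\C$.

\begin{thm}\label{thm:borel}
Suppose that the calculus is connected, and that $H(G)$ or $\Lambda$ is finite-dimensional. Then $H(G)$ is an exterior algebra on primitive generators of odd degrees $2m_1-1,\dots,2m_l-1$, and
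$$H(\daleth)\cong\C[c_1,\dots,c_l],\qquad \deg c_i=2m_i .$$
\end{thm}
\begin{proof}
The left coaction of $\A$ on $\GS$ is $(p_*\otimes\id)\widehat\phi$, where $p_*\colon\GS\to\A$ is the projection. Since $p_*$ maps cocycles to scalars, the K\"unneth formula shows that the induced coaction on $H(G)$ is trivial. Hence $H(G)=H(\Lambda)$. In both cases, therefore, $K=H(G)$ is a finite-dimensional connected graded Hopf algebra.

By the Milnor--Moore theorem \cite{MM}, a connected graded Hopf algebra generated by primitive elements is the enveloping algebra of its Lie algebra of primitives. If it is finite-dimensional, there are no even primitives, and it is the exterior algebra on the odd ones. This applies to the graded algebra associated to the powers of $K^+$, and gives $\dim K=2^{\dim Q}$, where $Q=K^+/(K^+)^2$. The same statement for $K^*$ reads $\dim K=2^{\dim P}$, where $P$ is the space of primitives of $K$. The Hopf subalgebra generated by $P$ is the exterior algebra on $P$. By dimension it is all of $K$.

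Now filter $B$ by $p$. The second term of the resulting multiplicative spectral sequence is $\mathrm{Cotor}_K(\C,\C)$. This is the polynomial algebra on $P$, placed at $p=1$. It lies in even total degrees, so the sequence degenerates. By Theorem~\ref{thm:cobar}~\bla{iii}, lifts of its generators to $H(\daleth)$ commute. They generate $H(\daleth)$ freely, because they do so in the associated graded algebra.
\end{proof}

\section{The Degeneration Theorem}

From now on $\GS=\Gamma^\vee$. We first state the theorem, and write $D$ in terms of braids. We then recognize the resulting formulas as boundary maps of cells in a symmetric power of $\PP^1$.

\subsection{Reductive Calculi}

Let $\widetilde V=\A/\mathcal R=\C\theta\oplus V$, where $\theta$ is the class of $1$. With the adjoint coaction and the right multiplication, this is the left-invariant part of the extended bimodule of \cite{W2}. Formula \eqref{sigma} defines a braid operator on it, and $\Br_n$ acts on
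$$L_n=(\widetilde V^{\otimes n})^G .$$

\begin{defn}
The calculus $\Gamma$ is {\it reductive} if every $\Br_n$-module $L_n$ is completely reducible.
\end{defn}

Every calculus on a finite group is reductive, because $\sigma$ permutes a basis. So is every calculus on a finite quantum group: the Drinfeld double is then a finite-dimensional $C^*$-algebra with a unitary $R$-matrix, and $\sigma$ is unitary for a suitable scalar product on $\widetilde V$.

The standard calculi \cite{J} on the $q$-deformed compact groups, with $0<q<1$, are reductive as well. Here the category of representations has a braiding $c$ with $c_{U,U'}^*=c_{U',U}$. A representation $U$ has two $\circ$-structures $U^\pm$, for which $\sigma$ is $c$ and the reverse braiding respectively. For the standard calculi $\widetilde V$ embeds in $U^+\otimes U^-$, with $U$ sufficiently large. The double braiding between $U^+$ and $U^-$ is trivial. Hence $(U^+\otimes U^-)^{\otimes n}$ is isomorphic to $U^{\otimes n}\otimes U^{\otimes n}$, with $\sigma_i$ acting as $c_i\otimes c_i^{-1}$. These operators are self-adjoint, so all submodules are completely reducible.

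\begin{thm}\label{thm:main}
Let $\Gamma$ be reductive, with the higher-order calculus $\Gamma^\vee$.

\bla{i} The weight spectral sequence degenerates at its first term. The graded algebra associated to the weight filtration of $H(\daleth)$ is $\T$, and
$$H^m(\daleth)\cong\bigoplus_{p+n=m}\T^{p,n}.$$

\bla{ii} The map $\varrho\colon H(\daleth)\to I(\Sigma)$ is surjective. It is bijective if and only if $\T^{p,n}=0$ for all $p<n$.
\end{thm}

Thus, given $f\in I(\Sigma)$, we may choose a class $c$ with $\varrho(c)=f$. Then $W(c)$ is defined for every bundle, and does not depend on the connection. By \eqref{Wreg} it equals $W_{\reg}(f)$ whenever the latter is defined. This applies in particular to the universal Chern classes of \cite{D2}.

\subsection{The Differential in Terms of Braids}

The braided exterior algebra of the extended bimodule $\A\otimes\widetilde V$ is a graded Hopf algebra containing $\Gamma^\vee$. In it $\theta$ is primitive, $\theta^2=0$, and the graded commutator with $\theta$ extends the differential of $\Gamma^\vee$ \cite{W2}. The construction of $C$ applies to this algebra without change, and gives a complex $\widetilde C\supseteq C$.

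Let $\lambda=(\lambda_1,\dots,\lambda_p)$ be a sequence of positive integers, with sum $|\lambda|=n$ and length $\ell(\lambda)=p$. Put $m_i=\lambda_1+\dots+\lambda_i$ and $A_\lambda=A_{\lambda_1}\otimes\dots\otimes A_{\lambda_p}$. Then
$$\widetilde C=\bigoplus_\lambda L_{|\lambda|}/\ker(A_\lambda).$$
The component of $D$ from $\lambda$ to $\mu$ is induced by a map $D_{\mu\lambda}\colon L_{|\lambda|}\to L_{|\mu|}$, which is zero except in two cases. If $\mu$ is obtained by splitting $\lambda_i$ into $k$ and $l$, then
\begin{equation}\label{Da}
D_{\mu\lambda}=(-1)^i\,\id\otimes A_{kl}\otimes\id .
\end{equation}
If $\mu$ is obtained by increasing $\lambda_i$ by one, then
\begin{equation}\label{Db}
D_{\mu\lambda}(x)=(-1)^p\Bigl\{(-1)^{m_{i-1}}\sigma_{m_{i-1}}\cdots\sigma_1-(-1)^{m_i}\sigma_{m_i}^{-1}\cdots\sigma_1^{-1}\Bigr\}(\theta\otimes x).
\end{equation}

To check \eqref{Db}, let $u$ stand for the first $i-1$ factors and $\xi$ for the $i$-th. By \eqref{untwist}, left and right multiplication by $\theta$ in the $i$-th factor send $u\otimes\xi$ to $u^{(0)}\otimes(\theta\circ u^{(1)})\xi$ and to $u\otimes\xi\theta$. The first expression is obtained by moving $\theta$ past $u$ with $\sigma$. The second is obtained by moving $\theta$ past $u\otimes\xi$ with $\sigma^{-1}$, because $\sigma(\eta\otimes\theta)=\theta\otimes\eta$ for all $\eta$.

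Let $\widetilde C_{\leq N}=\widetilde C/\widetilde C_{\geq N+1}$, and let $\widetilde C_N$ be its subcomplex of weight $N$. We use the same notation for $C$. The theorem will follow from the next statement.

\begin{pro}\label{pro:key}
If $L_N$ is completely reducible, then $H(\widetilde C_N)\to H(\widetilde C_{\leq N})$ is injective.
\end{pro}

\subsection{Configuration Spaces}\label{subs:conf}

We use perverse sheaves with complex coefficients, in the normalization of \cite{BBD}. Intersection cohomology $\IH^q$ is indexed so that it begins in degree $0$.

Let $Z_n=\Sym^n(\C)$, stratified by the multiplicities of points. Let $j\colon U_n\to Z_n$ be the affine open embedding of the set of reduced divisors. The module $L_n$ defines a local system $\LL_n$ on $U_n$, as follows. Its fibre is $L_n$ over the contractible set of configurations with distinct real parts, which we number from left to right. The transport is $\sigma_i$ when the $i$-th point passes to the right {\it below} the next one.

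For $|\lambda|=n$ and $\ell(\lambda)=p$, let $X_\lambda\subseteq Z_n$ be the set of divisors which occupy exactly $p$ vertical lines, with $\lambda_i$ points on the $i$-th line from the left, counted with multiplicity. Then $X^\circ_\lambda=X_\lambda\cap U_n$ is an open cell of dimension $n+p$, a Fox--Neuwirth cell. We number the points line by line, and upwards on each line. We orient the cell by the coordinates $(x_1,\dots,x_p,y_1,\dots,y_n)$, the abscissas of the lines followed by the ordinates of the points. We trivialize $\LL_n$ on the cell by the shear $(x,y)\mapsto(x+\varepsilon y,y)$, with small $\varepsilon>0$. In this way
$$H_c^{n+p}(X_\lambda^\circ,\LL_n)=L_n .$$

Let $\mu$ be obtained by splitting $\lambda_i$ into $k$ and $l$. The faces of $X^\circ_\mu$ lying over $X^\circ_\lambda$ are given by $x_i=x_{i+1}$. There is one for each choice of the $k$ points of the $i$-th line which move to the left. With the outward normal placed first, the incidence number is $(-1)^{i-1}$ times the sign of the corresponding shuffle. Every unchosen point passes to the right below the chosen points which are higher, so the transport is the corresponding positive permutation braid. Therefore
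\begin{equation}\label{cella}
\text{the connecting map}\quad H_c^{n+p}(X_\lambda^\circ,\LL_n)\to H_c^{n+p+1}(X_\mu^\circ,\LL_n)\quad\text{is}\quad -D_{\mu\lambda}.
\end{equation}
Here and below we disregard signs which depend only on the total degree, such as those caused by shifts.

The following lemma is a dual form of results of \cite{KS}. We include a proof in our conventions.

\begin{lem}\label{lem:perv}
\bla{i} If $\PV$ is a perverse sheaf on $Z_n$, constructible for the above stratification, then $H^q_c(X_\lambda,\PV)=0$ for $q\neq p$.

\bla{ii} The map $L_n=H^p_c(X_\lambda,j_!\LL_n[n])\to H^p_c(X_\lambda,j_{!*}\LL_n[n])$ is surjective, and its kernel is $\ker(A_\lambda)$.
\end{lem}
\begin{proof}
A stratum of complex dimension $m$ meets $X_\lambda$ in real dimension at most $m+p$, and the stalks of $\PV$ on it lie in degrees $\leq-m$. This gives the vanishing for $q>p$.

Let $O_\lambda$ be the open union of all $X_\mu$ with $\mu$ refining $\lambda$. It contains $X_\lambda$ as a closed subset. A divisor in $O_\lambda$ consists of $p$ clusters of degrees $\lambda_i$, separated by vertical gaps. Record each cluster relative to its barycentre, the ordinates of all barycentres, the abscissa of the first one, and the logarithms of the widths of the gaps. This identifies $O_\lambda$ with the product of $\mathbb R^{2p}$ and $p$ spaces of centred divisors, in such a way that the strata are invariant under dilations. Hence $H_c(O_\lambda,\PV)$ is the costalk of $\PV$ at the origin of this cone, which lies on a stratum of dimension $p$. So it vanishes in degrees $<p$. If $\PV=j_{!*}\LL_n[n]$ and $p<n$, it vanishes in degree $p$ too.

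We argue by descending induction on $p$, using the exact sequence
$$H^q_c(O_\lambda,\PV)\to H_c^q(X_\lambda,\PV)\to H_c^{q+1}(O_\lambda\setminus X_\lambda,\PV).$$
By induction the last group vanishes for $q<p$. This proves \bla{i}. It follows that $H_c^p(X_\lambda,\,\cdot\,)$ is exact on these perverse sheaves, which gives the surjectivity in \bla{ii}.

For $p=n$ we have $X_\lambda\subseteq U_n$ and $A_\lambda=1$, so the kernel is as claimed. For $p<n$ and $\PV=j_{!*}\LL_n[n]$, the exact sequence and \bla{i} show that $H^p_c(X_\lambda,\PV)$ embeds in the sum of the groups $H_c^{p+1}(X_\mu,\PV)$, over the refinements $\mu$ of length $p+1$. By \eqref{cella} and induction, $x\in L_n$ lies in the kernel if and only if $A_\mu D_{\mu\lambda}(x)=0$ for all these $\mu$. By \eqref{Akl}, $A_\mu D_{\mu\lambda}=\pm A_\lambda$.
\end{proof}

This subsection used only that $L_n$ is a finite-dimensional $\Br_n$-module. In particular, if $\LL$ is the local system of $(V^{\otimes n})^G$, then
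\begin{equation}\label{TIH}
\T^{p,n}=H_c^p(Z_n,j_{!*}\LL[n])=\IH^{n-p}(Z_n,\LL^*)^* .
\end{equation}

\subsection{A Consequence of the Lefschetz Theorem}

We need two results, proved in \cite{BBD} for finite monodromy and by Sabbah \cite{Sa} and Mochizuki \cite{Mo} in general. Let $Y$ be an irreducible complex projective variety of dimension $m$, and let $\MM$ be a completely reducible local system on a smooth dense Zariski open subset.

\smallskip
(DT) The direct image of the intersection complex of $\MM$, under any morphism from $Y$ to a projective variety, is a direct sum of shifted simple perverse sheaves.

(HL) For an ample class $\eta$ and $k\geq0$, the map $\eta^k\colon\IH^{m-k}(Y,\MM)\to\IH^{m+k}(Y,\MM)$ is bijective.
\smallskip

Fix $N\geq1$, and put $\bar Z=\Sym^N(\PP^1)$.

\begin{lem}\label{lem:lef}
Let $\LL$ be a completely reducible local system on $U_N$, and let $\FF$ be its intersection complex on $\bar Z$. Then $H_c(Z_N,\FF)\to H(\bar Z,\FF)$ is injective.
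\end{lem}
\begin{proof}
The case $N=1$ is clear, so let $N\geq2$. By duality it is enough to show that $\IH(\bar Z,\LL)\to\IH(Z_N,\LL)$ is surjective, for every completely reducible $\LL$. The pull back $\MM$ of $\LL$ to ordered configurations is completely reducible, by Clifford's theorem. The complex $\FF$ is a summand of the direct image of the intersection complex of $\MM$ under the finite map $(\PP^1)^N\to\bar Z$. So it suffices to prove that
$$\IH(Y,\MM)\to\IH(\C^N,\MM)$$
is surjective for $Y=(\PP^1)^N$, and we may take $\MM$ irreducible.

This property does not depend on the projective compactification $Y$ of $\C^N$. Indeed, any two compactifications are dominated by a third, and the additional summands in (DT) are supported at infinity. We take $Y=\PP^N$. Since $\C^N$ is a stratified cone, $\IH^q(\C^N,\MM)$ is a stalk at the origin, and it vanishes for $q\geq N$. For $q<N$, removing the origin changes neither $\IH^q(\C^N,\MM)$ nor $\IH^q(\PP^N,\MM)$.

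The full rotation of $\C$ defines a central element of the pure braid group, which acts on $\MM$ by a scalar. If this scalar is not $1$, the intersection complex has no cohomology along the fibres of $\C^N\setminus\{0\}\to\PP^{N-1}$. Then $\IH(\C^N\setminus\{0\},\MM)=0$ and we are done.

Otherwise $\MM$ descends to an irreducible local system $\MM'$ on an open subset of $\PP^{N-1}$. As $\PP^N\setminus\{0\}$ is a line bundle over $\PP^{N-1}$, for $q<N$ our restriction map is the first arrow of the Gysin sequence
$$\IH^q(\PP^{N-1},\MM')\to\IH^q(\C^N\setminus\{0\},\MM)\to\IH^{q-1}(\PP^{N-1},\MM')\xrightarrow{\ \eta\ }\IH^{q+1}(\PP^{N-1},\MM').$$
By (HL) the last arrow is injective, so the first is surjective.
\end{proof}

\subsection{Points at Infinity}

For $0\leq n\leq N$ put $k=N-n$. We identify $Z_n$ with the set of divisors in $\bar Z$ which contain $\infty$ exactly $k$ times, and denote the inclusion by $i_n$. The sets $X_\lambda$ with $|\lambda|\leq N$ then partition $\bar Z$. Near a point of $Z_n$, and for large $R$, the space $\bar Z$ is the product
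\begin{equation}\label{prod}
\Sym^n\{|z|<R\}\times\Sym^k\{R<|z|\leq\infty\},
\end{equation}
and $U_N$ is the product of the two spaces of configurations of finite points.

Let $\bar\jmath\colon U_N\to\bar Z$ be the inclusion, which is affine, and let $\FF=\bar\jmath_{!*}\LL_N[N]$. The lowest cohomology sheaf of $\FF$ is the ordinary direct image $\mathcal S=\bar\jmath_*\LL_N$, in degree $-N$. So there is a canonical morphism $\mathcal S[N]\to\FF$.

Place the $k$ outer points far to the left on the real axis. The fundamental group of their configuration space acts on $L_N$ through $\sigma_1,\dots,\sigma_{k-1}$ and the braid $\sigma_k\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_k$, which takes the $k$-th point around the $n$ inner points. All of these fix $\theta^{\otimes k}\otimes x$ for $x\in L_n$, because the braiding of two $G$-invariant tensors is the ordinary flip. Hence $x\mapsto\theta^{\otimes k}\otimes x$ embeds $\LL_n$ in the restriction of $\mathcal S$ to $U_n$. We obtain morphisms $j_!\LL_n[N]\to i_n^*\FF$, and for $|\lambda|=n$ and $\ell(\lambda)=p$ they induce maps
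$$\psi_\lambda\colon L_n=H_c^{n+p}(X^\circ_\lambda,\LL_n)\to H_c^{n+p-N}(X_\lambda,\FF).$$

\begin{lem}\label{lem:inf}
\bla{i} We have $H^q_c(X_\lambda,\FF)=0$ for $q<n+p-N$.

\bla{ii} The map $\psi_\lambda$ vanishes on $\ker(A_\lambda)$. For $n=N$ it induces an isomorphism on the quotient.

\bla{iii} Let $|\mu|\leq N$ and $|\mu|+\ell(\mu)=n+p+1$. Then the connecting map $\partial_{\mu\lambda}$ from $H_c(X_\lambda,\FF)$ to $H_c(X_\mu,\FF)$ satisfies $\partial_{\mu\lambda}\psi_\lambda=-\psi_\mu D_{\mu\lambda}$.
\end{lem}
\begin{proof}
Since $Z_n$ is locally defined by $k$ equations, $i_n^*$ sends perverse sheaves to complexes in perverse degrees $\geq-k$. Let $\PV={}^p\mathcal H^{-k}(i_n^*\FF)$. Lemma~\ref{lem:perv}~\bla{i}, applied to the perverse cohomology sheaves of $i_n^*\FF$, gives \bla{i} and the equality
$$H_c^{p-k}(X_\lambda,\FF)=H^p_c(X_\lambda,\PV).$$
Under it, $\psi_\lambda$ is induced by a morphism of perverse sheaves $j_!\LL_n[n]\to\PV$.

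The functor ${}^p\mathcal H^{-k}i_n^*$ is left exact, and $\FF\subseteq R\bar\jmath_*\LL_N[N]$. By \eqref{prod} we have $i_n^*R\bar\jmath_*\LL_N=Rj_*\mathcal K$, where $\mathcal K$ is a complex on $U_n$ with locally constant cohomology in degrees $\geq0$. Therefore $\PV\subseteq Rj_*\mathcal H^0(\mathcal K)[n]$, and $\PV$ has no non-zero subobject supported outside $U_n$. Our morphism thus factors through $j_{!*}\LL_n[n]$, which is $\PV$ itself when $n=N$. Now \bla{ii} follows from Lemma~\ref{lem:perv}~\bla{ii}.

If $X_\lambda$ meets the closure of $X_\mu$, then $|\mu|\geq n$ and $\ell(\mu)\geq p$. So both sides in \bla{iii} vanish unless $|\mu|$ is $n$ or $n+1$. The case $|\mu|=n$ follows from \eqref{cella} by naturality.

Let $|\mu|=n+1$ and $\ell(\mu)=p$. Since $\theta^{\otimes k}\otimes x=\theta^{\otimes(k-1)}\otimes(\theta\otimes x)$, the sheaves $j_!\LL_n$ and $j_!\LL_{n+1}$ together form a subsheaf of the restriction of $\mathcal S$ to $Z_n\cup Z_{n+1}$. By naturality it is enough to compute the connecting map for this subsheaf, where it is a cellular coboundary.

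A boundary point of $X^\circ_\mu$ lies over $X^\circ_\lambda$ only if all $p$ lines stay finite, distinct and occupied, and exactly one point escapes. So $\mu$ must be obtained by increasing some $\lambda_i$ by one, and then there are exactly two faces:
$$y_{m_{i-1}+1}=-\infty\qquad\text{and}\qquad y_{m_i+1}=+\infty .$$
Their incidence numbers are $-(-1)^{p+m_{i-1}}$ and $(-1)^{p+m_i}$. The section $x$ has the value $\theta\otimes x$ when the new point is far to the left. This point reaches the bottom of the $i$-th line, staying near infinity, by passing below the first $m_{i-1}$ points. It reaches the top by passing above the first $m_i$ points. The two transports are $\sigma_{m_{i-1}}\cdots\sigma_1$ and $\sigma_{m_i}^{-1}\cdots\sigma_1^{-1}$. The sum of the two contributions is the negative of \eqref{Db}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
The union of the sets $X_\lambda$ with $|\lambda|+\ell(\lambda)\leq s$ is closed in $\bar Z$. This filtration gives a spectral sequence
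$$E_1^{s,t}=\bigoplus_{|\lambda|+\ell(\lambda)=s}H_c^{s+t}(X_\lambda,\FF)\ \Longrightarrow\ H^{s+t}(\bar Z,\FF).$$
By Lemma~\ref{lem:inf}~\bla{i} it vanishes for $t<-N$, so there is an edge map $E_2^{s,-N}\to H^{s-N}(\bar Z,\FF)$. By the other two parts of that lemma, the maps $\psi_\lambda$ define a morphism of complexes $\widetilde C_{\leq N}\to E_1^{*,-N}$, after signs are adjusted degree by degree.

Consider the same spectral sequence for the extension by zero of $\FF|_{Z_N}$. By Lemma~\ref{lem:perv}, it has only the row $t=-N$, and this row is $\widetilde C_N$. Its edge map is thus an isomorphism $H^s(\widetilde C_N)\cong H_c^{s-N}(Z_N,\FF)$. By naturality of edge maps, the composition
$$H^s(\widetilde C_N)\to H^s(\widetilde C_{\leq N})\to E_2^{s,-N}\to H^{s-N}(\bar Z,\FF)$$
is the canonical map $H_c^{s-N}(Z_N,\FF)\to H^{s-N}(\bar Z,\FF)$. It is injective by Lemma~\ref{lem:lef}, and so the first arrow is injective.
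\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\Br_N$-module $(V^{\otimes N})^G$ is a direct summand of $L_N$. The operators $A_\lambda$ and \eqref{Da} come from the group algebra of $\Br_N$, so $C_N$ is a direct summand of $\widetilde C_N$. By Proposition~\ref{pro:key}, the map $H(C_N)\to H(\widetilde C_{\leq N})$ is injective, and it factors through $H(C_{\leq N})$. Hence all sequences
$$0\to H^m(C_N)\to H^m(C_{\leq N})\to H^m(C_{\leq N-1})\to0$$
are exact. Since $H^m(C_{\leq N})=H^m(C)$ for $N>m$, we get $\dim H^m(C)=\sum_{p+n=m}\dim\T^{p,n}$. These dimensions are finite, so the spectral sequence degenerates. Theorem~\ref{thm:cobar} now gives \bla{i}, and Proposition~\ref{pro:edge} gives \bla{ii}.
\end{proof}

Combining Theorems~\ref{thm:borel} and \ref{thm:main}, we obtain a statement about the cohomology of $\Lambda$ itself.

\begin{cor}\label{cor:even}
If $\Gamma$ is reductive and connected, and $\Lambda$ is finite-dimensional, then $\T$ is the graded algebra associated to a filtration of a polynomial algebra, and
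$$\sum_{p,n}\dim(\T^{p,n})\,t^{p+n}=\prod_{i=1}^l\frac1{1-t^{2m_i}},$$
with the numbers $m_i$ of Theorem~\ref{thm:borel}. In particular, $\T^{p,n}=0$ when $p+n$ is odd. \qed
\end{cor}

\section{Examples $\&$ Counterexamples}

\noindent{\it A Regular Class Which Does Not Extend}

\medskip
Reductivity is not necessary for the conclusion of Theorem~\ref{thm:main}. For instance, the classical calculus on any compact Lie group is covered by Corollary~\ref{cor:koszul}. We do not know a description of all calculi for which the conclusion holds. However, some hypothesis is needed, even for classical groups. That regular classes may fail to extend is asserted in \cite{D2}. We show that this happens for $\Gamma^\vee$.

Let $G=SU(2)$, the group of unit quaternions. Let $\mathfrak m\subseteq\A$ be the ideal of the point $-1$, and put $\mathcal R=\ker(\epsilon)\cap\mathfrak m^3$. This defines a bicovariant *-calculus, with $V=\A/\mathfrak m^3$. Near $-1$ we write $g=-(a+x)$, with $x\in\mathbb R^3$ and $a=(1-|x|^2)^{1/2}$. Then $V$ is the $10$-dimensional algebra of polynomials in $x$ modulo cubic terms. The braid operator is the algebra automorphism $(\sigma f)(g,h)=f(h,h^{-1}gh)$ of $V\otimes V$. In coordinates,
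\begin{equation}\label{jet}
(\sigma f)(x_1,x_2)=f(x_2,\;x_1+2x_1\times x_2+\cdots),
\end{equation}
where the omitted terms have order at least three.

\begin{pro}\label{pro:jet}
For this calculus, the element of $I(\Sigma)^2$ represented by $f=\langle x_1,x_2\rangle^2$ is not in the image of $\varrho$.
\end{pro}
\begin{proof}
The algebra $L=(V^{\otimes3})^G$ is generated by
$$s_i=|x_i|^2,\quad \alpha=\langle x_1,x_2\rangle,\quad\beta=\langle x_1,x_3\rangle,\quad\gamma=\langle x_2,x_3\rangle,\quad\delta=\det(x_1,x_2,x_3).$$
Let $L^{\geq k}$ be the ideal of elements of order at least $k$, and put $t=\alpha+\beta+\gamma$. By \eqref{jet} we have, modulo $L^{\geq4}$,
\begin{equation}\label{act}
\begin{aligned}
\sigma_1&\colon(\alpha,\beta,\gamma,\delta)\mapsto(\alpha,\gamma,\beta+2\delta,-\delta),\\
\sigma_2&\colon(\alpha,\beta,\gamma,\delta)\mapsto(\beta,\alpha+2\delta,\gamma,-\delta).
\end{aligned}
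\end{equation}
The differential of $\Gamma^\vee$ is the graded commutator with the invariant element $1\in\A/\mathfrak m^3=V$. So \eqref{Db} holds in $C$, with this element in place of $\theta$.

Suppose that the class of $f$ is in the image of $\varrho$. By Proposition~\ref{pro:edge}, after adding a coboundary, there is a cocycle $f+y$ with $y\in C^{1,3}$. We represent $y$ by an element of $L$. By \eqref{Da} and \eqref{Db}, the component of $D(f+y)$ with index $(2,1)$ is represented by $(1+\sigma_1)\beta^2-A_{21}(y)$. Applying $A_2\otimes\id=1-\sigma_1$, we find
\begin{equation}\label{obstr}
A_3(y)=(1-\sigma_1^2)\beta^2\equiv-4\beta\delta\pmod{L^{\geq6}}.
\end{equation}

We show that this is impossible. The kernel of $A_3$ contains all elements fixed by $\sigma_1$, and all elements fixed by $\sigma_2$. The first operator fixes $\alpha$, $s_3$ and $s_1s_2$. The second fixes $\gamma$, $s_1$ and $s_2s_3$. Both fix the symmetric functions of the $s_i$, and the element
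$$a_1a_2a_3-\mathrm{Re}\bigl((a_1+x_1)(a_2+x_2)(a_3+x_3)\bigr)\equiv t\pmod{L^{\geq3}}.$$
Hence the leading terms of elements of $\ker(A_3)$ span everything in orders $0$ and $2$. In order $4$ they span a space containing
$$s_1s_2,\ s_1s_3,\ s_2s_3,\quad s_3\alpha,\ s_2\beta,\ s_1\gamma,\quad \alpha^2,\ \alpha t,\ \gamma^2,\ \gamma t,\ t^2 .$$
Together with $\alpha\gamma$, these span all invariants of order $4$, since cubic terms in each $x_i$ vanish. Therefore
$$L=\ker(A_3)+\C\delta+\C\alpha\gamma+L^{\geq5}.$$

The invariants of order $5$ have the basis $\alpha\delta,\beta\delta,\gamma\delta$. From \eqref{act} we obtain $A_3(\delta)\equiv6\delta$ modulo $L^{\geq4}$, while modulo $L^{\geq6}$
\begin{gather*}
A_3(\alpha\gamma)\equiv\alpha\gamma-(\alpha\beta+2\alpha\delta)-\beta\gamma+(\beta\gamma+2\gamma\delta)+\alpha\beta-\alpha\gamma=2(\gamma-\alpha)\delta,\\
A_3(\alpha\delta)\equiv A_3(\beta\delta)\equiv A_3(\gamma\delta)\equiv2t\delta .
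\end{gather*}
In \eqref{obstr} the coefficient of $\delta$ in $y$ must thus vanish. Then $\beta\delta$ would be a linear combination of $(\gamma-\alpha)\delta$ and $(\alpha+\beta+\gamma)\delta$, which it is not.
\end{proof}

\medskip
\noindent{\it Failure of Multiplicativity}

\medskip
Let $G=S_r$ be a symmetric group, with the calculus given by the class of transpositions. It is connected and reductive. The space $V$ has a basis $e_g$ indexed by transpositions, and $\sigma(e_g\otimes e_h)=e_{ghg^{-1}}\otimes e_g$ is the Hurwitz move. So $I(\Sigma)^n$ has a basis indexed by $n$-tuples of transpositions, taken up to braiding and simultaneous conjugation. Put $f_1=\sum_ge_g$ and $f_2=\sum_ge_g^2$.

\begin{pro}\label{pro:S3}
For $G=S_3$ we have $H(\daleth)=\C[c_1,c_2]$, where $\deg c_i=2i$ and $\varrho(c_i)=f_i$. The kernel of $\varrho$ is generated by
$$\nu=c_1(c_1^2-c_2)(c_1^2-3c_2)\in H^{10}(\daleth).$$
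The surjection $\varrho$ has no grade-preserving multiplicative section.
\end{pro}
\begin{proof}
By \cite{MR}, the components of $\Lambda$ have dimensions $1,3,4,3,1$, and those of $H(G)$ have dimensions $1,1,0,1,1$. By Theorem~\ref{thm:borel}, $H(\daleth)$ is a polynomial algebra on generators of degrees $2$ and $4$.

By the Clebsch--Hurwitz classification, the braid orbit of a non-constant tuple of transpositions in $S_3$ is determined by its length and product. Hence $\dim I(\Sigma)^n$ is $1,1,2$ for $n=0,1,2$. For larger $n$ it is $2$ if $n$ is odd and $3$ if $n$ is even. Since $\varrho$ is surjective, it is bijective in degrees $2$ and $4$, and the classes $c_i=\varrho^{-1}(f_i)$ are polynomial generators.

An element of $I(\Sigma)^5$ is determined by the sum of all its coefficients and the sum of its coefficients on constant tuples. For $f_1^5$, $f_1^3f_2$ and $f_1f_2^2$ these pairs are $(243,3)$, $(81,3)$ and $(27,3)$. So $\varrho(\nu)=f_1^5-4f_1^3f_2+3f_1f_2^2=0$. The algebra $\C[c_1,c_2]/(\nu)$ has the same graded dimensions as $I(\Sigma)$, so $\nu$ generates the kernel. A section of the stated kind would send $f_i$ to $c_i$, and hence $0$ to $\nu$.
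\end{proof}

The class $W(\nu)\in H^{10}(M)$ is an obstruction to the existence of a regular and multiplicative connection, by \eqref{Wreg}. It is non-zero on the bundles of Theorem~\ref{thm:cobar}~\bla{ii}. Its leading term is the generator of $\T^{4,6}$ found by \c Stefan and Vay \cite{SV}.

For $S_4$ the algebra $\Lambda$ has dimension $576$, and Chang \cite{Ch} has computed the bigraded Hilbert series of $\T$ from an Igusa zeta function. When its two variables are set equal to $t$, his series reduces to
$$\frac1{(1-t^2)(1-t^4)^2(1-t^6)}.$$
This is an independent confirmation of Corollary~\ref{cor:even}. It also shows that for $S_4$ the algebra $H(\daleth)$ is freely generated by classes of degrees $2,4,4,6$.

\medskip
\noindent{\it Classes of Odd Degree}

\medskip
For larger symmetric groups, the summands with $p<n$ contain classes of a different nature.

\begin{pro}\label{pro:odd}
For $G=S_r$ with $r\geq66$, and the braided exterior calculus of transpositions, we have $H^{2r+11}(\daleth)\neq0$.
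\end{pro}
\begin{proof}
Put $n=r+11$. The local system $\LL$ of $(V^{\otimes n})^G$ is self-dual. It is the direct image of the constant sheaf on the Hurwitz space, the finite covering of $U_n$ which parametrizes $r$-sheeted covers of $\C$ with $n$ simple branch points. By Theorem~\ref{thm:main} and \eqref{TIH}, it suffices to show that $\IH^{11}(Z_n,\LL)\neq0$.

Take a permutation with the eleven distinct cycle lengths $1,2,\dots,10,r-55$. Write it as a product of $r-11$ transpositions, and append eleven pairs of equal transpositions, so that the resulting $n$-tuple is transitive. Let $Y$ be the corresponding component of the Hurwitz space. By the Riemann--Hurwitz formula, its points are curves of genus one, with a meromorphic function having eleven poles of the above orders. Marking the poles gives a morphism from $Y$ to the moduli space $\MM_{1,11}$. By the Riemann--Roch theorem its fibres have dimension at most $r$. Since $\dim Y=r+11$ and $\dim\MM_{1,11}=11$, the morphism is dominant.

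The cusp form $\Delta$ of weight $12$ gives the classical holomorphic form
$$\Delta(\tau)\,d\tau\,dz_1\cdots dz_{10}$$
on $\MM_{1,11}$. It is square-integrable, and so extends to a smooth projective model. Choose a smooth projective compactification $\bar Y$ of $Y$ which maps both to this model and to $\Sym^n(\PP^1)$. The pull back of the form is a non-zero holomorphic $11$-form on $\bar Y$. The class of such a form remains non-zero on every dense Zariski open subset \cite{De}, in particular on $Y$.

By (DT), the image of $H^{11}(\bar Y)$ in $H^{11}(Y)\subseteq H^{11}(U_n,\LL)$ is contained in the image of $\IH^{11}(\Sym^n(\PP^1),\LL)$. The restriction to $U_n$ factors through $\IH^{11}(Z_n,\LL)$, which is therefore non-zero.
\end{proof}

We do not claim that the bound $66$ is optimal. By Theorem~\ref{thm:borel}, odd classes can occur only when $\Lambda$ is infinite-dimensional. For the transposition calculus this is the case exactly when $r\geq6$, by a recent theorem \cite{AAH} proved with different methods. Proposition~\ref{pro:odd} gives another proof of that infinite-dimensionality in the range $r\geq66$.

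\end{document}
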